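\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand\E{\mathbb{E}}
\newcommand\dist{\operatorname{dist}}
\newcommand\gr{\operatorname{gr}}
\newcommand\br{\operatorname{br}}
\newcommand\ugr{\overline{\gr}}
\newcommand\lgr{\underline{\gr}}

\begin{document}
\title[A short proof of the growth dichotomy]{A short proof of the growth dichotomy for unimodular random rooted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35; 05C05, 05C80}

\begin{abstract}
We give a short, self-contained proof of a theorem of Ab\'ert, Fr\k{a}czyk and Hayes: a unimodular random rooted tree with degrees at most $d$ has an exponential growth rate as soon as its upper growth exceeds $\sqrt{d-1}$. The same argument identifies this rate with the branching number of the tree.

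There are two steps. By a minimum principle, a tree of small lower growth contains no set in which every point has many other points at distance $n$. By mass transport, the absence of such sets bounds the expected size of the sphere of radius $n$, and hence the upper growth.
\end{abstract}

\maketitle

\section{Introduction}

Unimodular random rooted graphs are the random graphs that obey the Mass Transport Principle: when the vertices pay each other by a rule that ignores the position of the root, the root breaks even on average. Examples include Cayley graphs, their invariant percolation clusters and local limits of finite graphs (see \cite{AldousLyons,LPBook}).

In a Cayley graph the volumes of balls are submultiplicative, so $|B(o,n)|^{1/n}$ converges. Kaimanovich asked in 2011 whether unimodularity is enough for this convergence. Tim\'ar \cite{Timar} found a bounded degree tree for which it fails. Later Ab\'ert, Fr\k{a}czyk and Hayes discovered that among trees, only the slowly growing ones can be counterexamples.

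\begin{ithm}[Ab\'ert, Fr\k{a}czyk and Hayes \cite{AFH}]\label{thm:main}
Let $(T,o)$ be a unimodular random rooted tree with all degrees at most $d$. Almost surely, if
\[\limsup_{n\to\infty}|B(o,n)|^{1/n}>\sqrt{d-1},\]
then the limit
\[\lim_{n\to\infty}|B(o,n)|^{1/n}\]
exists.
\end{ithm}

The proof in \cite{AFH}, which is the only earlier one we know of, passes through random walks. The tree is first replaced by its spine, which is then realized as a percolation cluster in the $d$-regular tree by a theorem of Benjamini, Lyons and Schramm \cite{BLS}. The 2-3 method (see also \cite{AFH2}) shows that the probability of finding the random walk in this cluster has an exponential rate. Finally, a large deviation principle and a concavity argument convert this rate into a growth rate.

Our aim is to give a direct proof that needs none of these steps. Call a nonempty set $W$ of vertices \emph{$(n,K)$-thick} if every point of $W$ has more than $K$ points of $W$ at distance exactly $n$. Let $\lambda>\sqrt{d-1}$. We first show that there is a constant $C_\lambda$ such that an infinite tree containing an $(n,C_\lambda\lambda^n)$-thick set, for even one value of $n$, has lower growth at least $\lambda$. This step is deterministic, and it is what carries information from one scale to all scales. We then show, with a single mass transport, that in a unimodular tree without $(n,K)$-thick sets the sphere of radius $n$ has expected size at most $2K$. So if the lower growth is less than $\lambda$, the spheres have expected size $O(\lambda^n)$ and the upper growth is at most $\lambda$. Theorem \ref{thm:main} follows.

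The deterministic step works for arbitrary cutsets just as it does for spheres. As a result, we also get the value of the growth in terms of the branching number $\br(T)$ of Lyons \cite{Lyons}. We have not found this statement in the literature.

\begin{ithm}\label{thm:br}
Let $(T,o)$ be a unimodular random rooted tree with all degrees at most $d$. Almost surely, if $T$ is infinite, then
\[\limsup_{n\to\infty}|B(o,n)|^{1/n}\leq\max\{\br(T),\sqrt{d-1}\}.\]
In particular, when the upper growth of $T$ exceeds $\sqrt{d-1}$, its growth equals $\br(T)$.
\end{ithm}

The bound of \cite{AFH} for one ended trees and the fact that above the threshold a tree grows like its spine, both of which are ingredients of the original proof, now become corollaries.
\smallskip

\noindent{\bf Remark.} The tools we combine are classical. Lemma \ref{lem:sphere} is a crude form of the standard computation of spherical functions on a regular tree \cite{FTN}, and spheres are split in the same way in the treatment of one ended trees in \cite{AFH}. Lemma \ref{lem:thick} uses the usual minimum principle of discrete potential theory. Lemma \ref{lem:peel} is the unimodular version of the textbook fact that a finite graph of average degree more than $2K$ has a subgraph of minimum degree more than $K$ \cite[Section 1.2]{Diestel}. Using mass transport to find large subgraphs from a large expected degree goes back to H\"aggstr\"om \cite{Haggstrom} and to Benjamini, Lyons, Peres and Schramm \cite{BLPS}, and it was combined with repeated deletion in \cite{BLS99}. Our contribution is to apply these tools to the graph that joins the vertices at distance $n$.
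\smallskip

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:thick} contains the deterministic step, and Section \ref{sec:growth} the mass transport and the proof of Theorem \ref{thm:main}. The remaining two sections are not needed for that proof. In Section \ref{sec:br} we derive Theorem \ref{thm:br} and some corollaries, and in Section \ref{sec:further} we discuss the reach of the method.

\section{Preliminaries}\label{sec:prelim}

In this section we recall the definitions of growth and unimodularity. Throughout, all degrees are at most $d$. We assume $d\geq2$, since otherwise a tree has at most two vertices.

For vertices $x,y$ of a tree $T$, let $[x,y]$ be the path joining them and $\dist(x,y)$ its length. We write $B(x,n)$ and $S(x,n)$ for the ball and the sphere of radius $n$ around $x$. As $d\leq 2(d-1)$, we have
\begin{equation}\label{eq:trivial}
|S(x,k)|\leq 2(d-1)^k\qquad\text{for all }k\geq0.
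\end{equation}
For a set $D$ of vertices, $\partial D$ is the set of vertices outside $D$ that have a neighbor in $D$. The \emph{lower} and \emph{upper growth} of $T$ are
\[\lgr(T)=\liminf_{n\to\infty}|B(x,n)|^{1/n},\qquad \ugr(T)=\limsup_{n\to\infty}|B(x,n)|^{1/n}.\]
Neither depends on $x$, because $B(x,n)\subset B(y,n+\dist(x,y))$. Both equal $1$ when $T$ is finite.

A random rooted tree $(T,o)$ is \emph{unimodular} if
\[\E\sum_{y\in V(T)}F(T,o,y)=\E\sum_{y\in V(T)}F(T,y,o)\]
for every nonnegative Borel function $F$ of the isomorphism class of a tree with an ordered pair of vertices. This identity is the Mass Transport Principle, and we read $F(T,x,y)$ as the amount that $x$ pays to $y$. An event is \emph{invariant} if it depends on $T$ but not on the position of the root. We never assume ergodicity.

\section{Thick sets in a tree}\label{sec:thick}

In this section $T$ is a fixed tree, and we show that a thick set forces it to grow at all scales. Recall that a nonempty set $W\subset V(T)$ is $(n,K)$-thick if
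\[|S(x,n)\cap W|>K\qquad\text{for every }x\in W.\]
Fix $n\geq1$ and $\lambda>\sqrt{d-1}$, so that in particular $\lambda>1$, and put
\[C_\lambda:=2\sum_{k=0}^\infty\left(\frac{d-1}{\lambda^2}\right)^k.\]
The threshold $\sqrt{d-1}$ comes from the convergence of this series.

\begin{lem}\label{lem:sphere}
For all vertices $x,z$ of $T$,
\[\sum_{y\in S(x,n)}\lambda^{-\dist(y,z)}\leq C_\lambda\lambda^n\cdot\lambda^{-\dist(x,z)}.\]
\end{lem}

\begin{proof}
For $y\in S(x,n)$, the path $[x,y]$ follows $[x,z]$ for $n-k$ steps and then takes $k$ steps off it, for some $0\leq k\leq n$. Thus
\[\dist(y,z)=\dist(x,z)-(n-k)+k.\]
All the vertices $y$ with a given $k$ are at distance $k$ from the same vertex of $[x,z]$, so by \eqref{eq:trivial} there are at most $2(d-1)^k$ of them. The sum is therefore at most $\sum_{k=0}^n2(d-1)^k\lambda^{n-2k-\dist(x,z)}$.
\end{proof}

\begin{lem}\label{lem:thick}
Suppose that $T$ is infinite and contains an $(n,C_\lambda\lambda^n)$-thick set $W$. Then for every $w\in W$ and every finite set $D$ of vertices containing $w$,
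\begin{equation}\label{eq:cut}
\sum_{z\in\partial D}\lambda^{-\dist(w,z)}\geq\lambda^{-n}.
\end{equation}
In particular, $\lgr(T)\geq\lambda$.
\end{lem}

\begin{proof}
Define
\[f(v):=\sum_{z\in\partial D}\lambda^{-\dist(v,z)},\qquad v\in V(T).\]
The set $\partial D$ is finite, and it is nonempty because $T$ is infinite, so $0<f<\infty$. Let $x$ minimize $f$ on the finite nonempty set $W\cap D$. Summing Lemma \ref{lem:sphere} over $z\in\partial D$ gives
\[\sum_{y\in S(x,n)}f(y)\leq C_\lambda\lambda^nf(x).\]
More than $C_\lambda\lambda^n$ of the vertices $y$ in this sum lie in $W$, so some $y\in S(x,n)\cap W$ has $f(y)<f(x)$. By the choice of $x$, this $y$ is not in $D$. Hence the path $[x,y]$ meets $\partial D$, at a distance at most $n$ from $x$. It follows that $f(w)\geq f(x)\geq\lambda^{-n}$, which is \eqref{eq:cut}.

For $R\geq1$ and $D=B(w,R-1)$ we have $\partial D=S(w,R)$, and \eqref{eq:cut} reads $|S(w,R)|\geq\lambda^{R-n}$. So $\lgr(T)\geq\lambda$.
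\end{proof}

\section{Growth above the threshold}\label{sec:growth}

In this section we bring in unimodularity and prove Theorem \ref{thm:main}.

\begin{lem}\label{lem:peel}
Let $(T,o)$ be a unimodular random rooted tree, let $n\geq1$ and $K\geq0$, and let $A$ be an invariant event on which $T$ has no $(n,K)$-thick set. Then
\[\E\big(|S(o,n)|\,1_A\big)\leq2K.\]
\end{lem}

\begin{proof}
We delete vertices in rounds, setting
\[W_0:=V(T),\qquad W_{i+1}:=\{x\in W_i:\ |S(x,n)\cap W_i|>K\},\qquad W_\infty:=\bigcap_{i\geq0}W_i.\]
Spheres are finite, so for each $x$ we have $S(x,n)\cap W_\infty=S(x,n)\cap W_i$ once $i$ is large. Hence $W_\infty$ is either empty or $(n,K)$-thick. On $A$ it must be empty, so for every vertex $x$ there is a last index $t(x)$ with $x\in W_{t(x)}$.

On $A$, let each $x$ pay $1$ to every $y\in S(x,n)$ with $t(y)\geq t(x)$. Outside $A$ nothing is paid. This rule ignores the root, and it is Borel because the ball $B(x,in)$ determines whether $x\in W_i$. The total paid by $x$ is $|S(x,n)\cap W_{t(x)}|$, which is at most $K$ since $x\notin W_{t(x)+1}$. By the Mass Transport Principle, the root also receives at most $K$ in expectation. On $A$, every $y\in S(o,n)$ pays the root or is paid by it, and the lemma follows.
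\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\lambda>\sqrt{d-1}$, consider the invariant event
\[A_\lambda:=\{\lgr(T)<\lambda<\ugr(T)\}.\]
A tree that has upper growth above $\sqrt{d-1}$ and has no growth belongs to $A_\lambda$ for some rational $\lambda>\sqrt{d-1}$. So it suffices to show that each $A_\lambda$ has probability zero.

On $A_\lambda$ the tree is infinite, so by Lemma \ref{lem:thick} it has no $(n,C_\lambda\lambda^n)$-thick set for any $n\geq1$. By Lemma \ref{lem:peel},
\[\E\left(1_{A_\lambda}\sum_{n=1}^\infty\frac{|S(o,n)|}{n^2\lambda^n}\right)\leq\sum_{n=1}^\infty\frac{2C_\lambda}{n^2}<\infty.\]
Almost surely on $A_\lambda$ we therefore have $|S(o,n)|=O(n^2\lambda^n)$, and hence $\ugr(T)\leq\lambda$. Since $\ugr(T)>\lambda$ everywhere on $A_\lambda$, this event has probability zero.
\end{proof}

\section{The branching number of a unimodular random rooted tree}\label{sec:br}

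In this section we prove Theorem \ref{thm:br} and collect some further consequences of the lemmas above.

Let $T$ be an infinite tree. A \emph{cutset} for a vertex $v$ is a finite set $\Pi\subset V(T)\setminus\{v\}$ such that the component of $v$ in $T\setminus\Pi$ is finite. By K\H{o}nig's lemma, this amounts to saying that $\Pi$ meets every ray (infinite simple path) starting at $v$. The \emph{branching number} is
\[\br(T):=\sup\Big\{\lambda\geq1:\ \inf_\Pi\sum_{z\in\Pi}\lambda^{-\dist(v,z)}>0\Big\},\]
where $\Pi$ runs over the cutsets for $v$. It does not depend on $v$, and its reciprocal is the critical probability for Bernoulli percolation on $T$ \cite{Lyons}. Since spheres of positive radius are cutsets, $\br(T)\leq\lgr(T)$.

\begin{proof}[Proof of Theorem \ref{thm:br}]
In the setting of Lemma \ref{lem:thick}, let $\Pi$ be a cutset for $w$ and let $D$ be the component of $w$ in $T\setminus\Pi$. Then $\partial D\subset\Pi$, so \eqref{eq:cut} shows that $\br(T)\geq\lambda$. The proof of Theorem \ref{thm:main} now applies word for word to the invariant event
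\[\{T\text{ is infinite and }\br(T)<\lambda<\ugr(T)\}\]
and shows that it has probability zero for every $\lambda>\sqrt{d-1}$. Letting $\lambda$ run over the rationals, we get the stated inequality. The last assertion follows from $\br(T)\leq\lgr(T)\leq\ugr(T)$.
\end{proof}

The next two statements are due to Ab\'ert, Fr\k{a}czyk and Hayes. The \emph{spine} of $T$ is the subtree formed by all its bi-infinite simple paths.

\begin{cor}[\cite{AFH}]
For a unimodular random rooted tree $(T,o)$ the following hold almost surely.
\begin{enumerate}
\item If $T$ has one end, then $\ugr(T)\leq\sqrt{d-1}$.
\item If $\ugr(T)>\sqrt{d-1}$, then the spine $T'$ is nonempty and $\lgr(T')=\ugr(T')=\ugr(T)$.
\end{enumerate}
\end{cor}

\begin{proof}
If $T$ has one end, then every vertex other than $o$ on the unique ray from $o$ is a cutset by itself. So $\br(T)=1$, and (1) follows from Theorem \ref{thm:br}.

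If $\ugr(T)>\sqrt{d-1}$, then $T$ has at least two ends by (1), so we can pick $v\in V(T')$. There are two rays from $v$ with different first edges, so every ray from $v$ extends to a bi-infinite simple path and lies in $T'$. Hence the spheres of positive radius around $v$ in $T'$ are cutsets of $T$. By Theorem \ref{thm:br},
\[\ugr(T)=\br(T)\leq\lgr(T')\leq\ugr(T')\leq\ugr(T).\qedhere\]
\end{proof}

We can also compute the growth from expected volumes. The analogous statement for the return exponent of the random walk is proved in \cite{AFH}.

\begin{cor}
Let $(T,o)$ be a unimodular random rooted tree whose upper growth almost surely equals a constant $\gamma>\sqrt{d-1}$. Then $\E|S(o,n)|\leq2C_\gamma\gamma^n$ for all $n\geq1$, and $(\E|B(o,n)|)^{1/n}\to\gamma$.
\end{cor}

\begin{proof}
For every $\lambda>\gamma$, Lemmas \ref{lem:thick} and \ref{lem:peel} give $\E|S(o,n)|\leq2C_\lambda\lambda^n$. Letting $\lambda\downarrow\gamma$ proves the first claim, which implies $\limsup_n(\E|B(o,n)|)^{1/n}\leq\gamma$. By Jensen's inequality, Fatou's lemma and Theorem \ref{thm:main},
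\[\liminf_{n\to\infty}\big(\E|B(o,n)|\big)^{1/n}\geq\liminf_{n\to\infty}\E\big(|B(o,n)|^{1/n}\big)\geq\E\,\lgr(T)=\gamma.\qedhere\]
\end{proof}

\section{Remarks and further directions}\label{sec:further}

Theorem \ref{thm:main} does not extend to all graphs. For every $d\geq3$, Mester and Tim\'ar \cite{MT} constructed a unimodular random graph with degrees at most $d$, upper growth $d-1$ and lower growth $1$. In our proof, however, the absence of cycles matters only in Lemma \ref{lem:sphere}, and the value of the constant there plays no role.

For example, let $G$ be a Gromov hyperbolic graph with degrees at most $d$. For some integer $\delta$, each side of each geodesic triangle in $G$ contains a vertex within distance $\delta$ of both other sides. Fix a geodesic $[x,z]$. For $y\in S(x,n)$, choose such a vertex $m\in[x,z]$ for a triangle with corners $x,y,z$, and put $k=\dist(m,y)$. Then
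\[n-k\leq\dist(x,m)\leq n-k+2\delta,\qquad \dist(y,z)\geq k+\dist(m,z)-2\delta\geq\dist(x,z)-n+2k-4\delta.\]
For each $k$ there are at most $2\delta+1$ possible vertices $m$, so Lemma \ref{lem:sphere} holds with $(2\delta+1)\lambda^{4\delta}C_\lambda$ in place of $C_\lambda$. Intersecting $A_\lambda$ with the invariant event that a given $\delta$ works, we see that Theorem \ref{thm:main} holds for all unimodular random rooted graphs with degrees at most $d$ that are almost surely hyperbolic. It would be interesting to find other classes of graphs that satisfy an inequality of this kind.

Ab\'ert, Fr\k{a}czyk and Hayes also ask whether a bounded degree unimodular tree with infinitely many ends has growth when its upper growth is at most $\sqrt{d-1}$. Our argument does not decide this, as the series defining $C_\lambda$ diverges for $\lambda\leq\sqrt{d-1}$.

\end{document}
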